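\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HN}{{\mathcal H}_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Markov jump process approximation
of the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gugg and Duan showed that a system of branching particles on a discrete
circle converges, along a subsequence, to a solution of
\[
\partial_t\psi=\Delta\psi+\nabla\psi^2+\sqrt{\gamma\psi}\,\eta ,
\]
where $\eta$ is space-time white noise. We give a short proof of their
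theorem by dominated convergence of Fourier series. It also shows that
the particle densities converge uniformly in time.
\end{abstract}

\section{Introduction}

When a large population moves and reproduces at random, part of the
randomness may survive at the macroscopic scale. The density then obeys
a stochastic partial differential equation. Deriving that equation from
the particles explains the form of its noise, and it supplies an
approximation that can be simulated. A basic example with nonlinear
transport is the Burgers equation driven by branching noise, which
C.~Gugg and J.~Duan \cite{GD} obtained as a limit of Markov jump
processes. The purpose of this paper is to simplify their proof.

In their model a circle is cut into $N$ cells, each holding about
$l\ge qN$ particles. The particles perform random walks, branch
critically, and make additional jumps to the left at a rate quadratic in
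the local population. The density $X^N$ solves a finite difference
Burgers equation driven by a martingale $Z^N$. The theorem concerns the
joint limit of $X^N$, $Z^N$ and the stochastic convolution $Y^N$.

Our method is to expand these step functions in the ordinary Fourier
basis of the circle, rather than in a basis adapted to the grid. The
discrete Laplacian multiplies the $m$-th coefficient by $-\mu_m^2$,
where $\mu_m=2N|\sin(\pi m/N)|$. This number can be small for large $m$.
However, the $m$-th coefficient of a step function $f$ is at most
$\mu_m\|f\|_1/(2\pi|m|)$, and the two occurrences of $\mu_m$ cancel.
Together with one scalar maximal inequality and one energy estimate,
this gives bounds of the form
\[
|\hat Z^N_m(t)|\le C\log(2+|m|),\qquad
|\hat Y^N_m(t)|+|\hat X^N_m(t)|\le
|\hat X^N_m(0)|+C\,\frac{\log(2+|m|)}{1+|m|}
\]
for all $m$ and $t$, with a random constant $C$ that is tight in $N$.
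It then suffices to pass to the limit in each coefficient. Several parts
of the proof in \cite{GD} become unnecessary: the discrete Sobolev
spaces and their comparison with the usual ones, the two compactness
criteria, the separate treatment of branching and migration noise, and
the final argument for continuity of the limit.

Most of the ingredients have a history. Stopping the total mass and
estimating the stochastic convolution exponentially, one frequency at a
time, is the approach of D.~Blount \cite{Blount96}, which \cite{GD}
follows. Our Lemma \ref{cosh} is a crude analogue, for jump martingales,
of the logarithmic maximal inequalities for the Ornstein--Uhlenbeck
process in \cite{GP} and \cite{JZ}. Subtracting the stochastic
convolution before estimating the energy is the method of \cite{DDT}.
The discrete version, with its telescoping flux, is Lemma 3.7 of
\cite{GD}; we prove it again with an extra step for empty cells. Bounding
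each Fourier coefficient of a quadratic term by the energy is familiar
from the Navier--Stokes equations, see \cite{MS}. The construction of
the white noise is the standard one of N.~Konno and T.~Shiga \cite{KS}.

Jump process approximations of reaction-diffusion equations go back to
\cite{AT}, \cite{Kot} and \cite{Blount91}, among others. G.~Bonnet and
R.~Adler \cite{BA} constructed solutions of the present equation on the
line from systems of stochastic differential equations.
E.~Kolkovska \cite{Kol} used polygonal approximations for a Burgers
equation with a non-Lipschitz noise coefficient and Dirichlet
conditions. Recently P.-S.~Li, J.~Xiong and X.~Yang \cite{LXY} proved a
particle approximation and uniqueness in law for the heat equation with
density-dependent branching noise. These works treat other equations or
other approximations, and we know of no proof of the theorem of
\cite{GD} besides the original one.

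Section \ref{problem} describes the model and states the theorem.
Section \ref{proofs} gives the proof, and Section \ref{aux} collects
three auxiliary lemmata.

\section{Problem and Result}\label{problem}

Fix $T>0$, $q>0$ and $\gamma\ge0$. All functions of the space variable
have period $1$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(0,1)$,
and $\ip{\cdot}{\cdot}$ for the scalar product of $L^2$ and the
associated duality.

\bigskip
\noindent{\bf The stochastic model.} We look for a nonnegative periodic
solution on $[0,T]$ of
\begin{equation}\label{spde}
\partial_t\psi=\Delta\psi+\nabla\psi^2+\sqrt{\gamma\psi}\,\eta,
\qquad\psi(0)=\psi_0,
\end{equation}
where $\nabla=\partial_x$, $\Delta=\partial_x^2$, and $\eta$ is
space-time white noise.

\bigskip
\noindent{\bf The approximation model.} Let $N\ge3$ and $l=l(N)>0$.
The cell $I_k=[\frac{k-1}N,\frac kN)$ contains $n_k\in\N_0$ particles,
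with $k$ taken modulo $N$. The following transitions occur:
\[
\begin{array}{ll}
\text{a jump from $I_k$ to $I_{k-1}$,}&\text{at rate }
N^2n_k+\frac{N}{3l}(n_k^2+n_kn_{k-1}+n_{k-1}^2)1_{\{n_k>0\}};\\[3pt]
\text{a jump from $I_k$ to $I_{k+1}$,}&\text{at rate }N^2n_k;\\[3pt]
\text{a birth in $I_k$,}&\text{at rate }\gamma Nl\,n_k/2;\\[3pt]
\text{a death in $I_k$,}&\text{at rate }\gamma Nl\,n_k/2.
\end{array}
\]
The indicator prevents a jump out of an empty cell. It is not displayed
in \cite{GD}, but the generator there sums only over target states in
$\N_0^N$, so it defines this same chain. The total population is a
linear birth and death process, and hence the chain does not explode.

Let $\HN$ be the space of functions that are constant on each cell, and
let $P_N$ be the projection onto $\HN$ by cell averages. The density
$X^N(t)\in\HN$ equals $n_k(t)/l$ on $I_k$. With $Sf=f(\cdot-1/N)$, put
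\begin{gather*}
\nabla_N^+=N(S^{-1}-I),\qquad\nabla_N^-=N(I-S),\qquad
\Delta_N=\nabla_N^+\nabla_N^-,\\
F_N(f)=\tfrac13\big(f^2+f\,Sf+(Sf)^2\big),\qquad
G_N(f)=F_N(f)1_{\{f>0\}}.
\end{gather*}
Summing rate times increment over the transitions gives
\begin{equation}\label{strong}
X^N(t)=X^N(0)+\int_0^t\big(\Delta_NX^N+\nabla_N^+G_N(X^N)\big)\,ds+Z^N(t),
\end{equation}
where $Z^N$ is the compensated sum of the jumps of $X^N$. With
$Y^N(t)=\int_0^te^{(t-s)\Delta_N}dZ^N(s)$, variation of constants yields
\begin{equation}\label{mildN}
X^N(t)=e^{t\Delta_N}X^N(0)
+\int_0^te^{(t-s)\Delta_N}\nabla_N^+G_N(X^N(s))\,ds+Y^N(t).
\end{equation}

In the following statement, $H^s$ is the periodic Sobolev space of
Definition \ref{fourier}.

\begin{Thm}\label{main}
Let $0\le\alpha<\frac12$ and $0\le\psi_0\in H^\alpha$. Assume that
$l\ge qN$ and that the initial densities $X^N(0)$ are deterministic and
converge to $\psi_0$ in $H^\alpha$.

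Then every sequence of values of $N$ tending to infinity has a
subsequence $(N_k)$ with the following property. There is a probability
space carrying copies
$(\tilde X^{N_k},\tilde Y^{N_k},\tilde Z^{N_k})$ of the triples
$(X^{N_k},Y^{N_k},Z^{N_k})$, processes $\psi\ge0$, $\tilde Y$, $M$, and a
space-time white noise $W$, such that for all $\alpha_1<\frac12$ and
$\alpha_2<-\frac12$:
\begin{enumerate}
\item[(i)] Almost surely $\psi\in C(0,T,H^\alpha)$,
$\tilde Y\in C(0,T,H^{\alpha_1})$, $M\in C(0,T,H^{\alpha_2})$, and
\[
\sup_{t\le T}\Big(\|\tilde X^{N_k}-\psi\|_{H^\alpha}
+\|\tilde Y^{N_k}-\tilde Y\|_{H^{\alpha_1}}
+\|\tilde Z^{N_k}-M\|_{H^{\alpha_2}}\Big)(t)\longrightarrow0 .
\]
In particular, the triples converge almost surely in
\[
L^2(0,T,L^2)\times D(0,T,H^{\alpha_1})\times D(0,T,H^{\alpha_2}).
\]
\item[(ii)] Almost surely
\begin{equation}\label{mild}
\psi(t)=e^{t\Delta}\psi_0+\int_0^te^{(t-s)\Delta}\nabla\psi^2(s)\,ds
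+\tilde Y(t)
\end{equation}
in $C(0,T,L^2)$, and for all $\varphi\in H^2$ and $t\le T$,
\begin{equation}\label{weak}
\ip{\psi(t)}{\varphi}=\ip{\psi_0}{\varphi}
+\int_0^t\ip{\Delta\psi+\nabla\psi^2}{\varphi}\,ds+\ip{M(t)}{\varphi}.
\end{equation}
\item[(iii)] $M$ is an $H^{\alpha_2}$-valued martingale for the
filtration $\sigma(\psi(s),s\le t)$, and almost surely
$\tilde Y(t)=\int_0^te^{(t-s)\Delta}dM(s)$ in $C(0,T,H^{\alpha_1})$.
\item[(iv)] For each $\varphi\in H^2$, almost surely for all $t\le T$,
\[
\ip{M(t)}{\varphi}
=\int_0^t\!\int_0^1\sqrt{\gamma\psi(s,x)}\,\varphi(x)\,dW(s,x).
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
This contains Theorem 2.1 of \cite{GD}, where $N$ is odd, $\alpha>0$, the
test functions lie in $C^{\alpha_3}_{per}\subset H^2$ with
$\alpha_3>\frac52$, and the densities converge in $L^2(0,T,L^2)$. In that
paper (\ref{strong}) is written with $F_N$ in place of $G_N$, which
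neglects empty cells. Lemma \ref{empty} shows that the theorem remains
true if $Z^N$ and $Y^N$ are defined in that way. As in \cite{GD},
uniqueness for (\ref{spde}) is not claimed. Parts (i) and (ii) are
proved in Lemma \ref{limit}, part (iii) in Lemma \ref{mart}, and part
(iv) in Lemma \ref{noise}.
\end{Rem}

\section{Proofs}\label{proofs}

The hypotheses of Theorem \ref{main} are in force from now on. Constants
$c$ may change from line to line and never depend on $N$.

\begin{Defi}\label{fourier}
For $m\in\Z$ let $e_m(x)=e^{2\pi imx}$ and
$\hat f_m=\int_0^1f\,e_{-m}\,dx$. The space $H^s$ consists of the real
periodic distributions with
\[
\|f\|_{H^s}^2=\sum_{m\in\Z}(1+4\pi^2m^2)^s|\hat f_m|^2<\infty .
\]
We also put
\[
d_m=N(e^{2\pi im/N}-1),\qquad\mu_m=|d_m|,\qquad w_m=\log(2+|m|).
\]
\end{Defi}

The operators $\nabla_N^+$ and $\Delta_N$ multiply $\hat f_m$ by $d_m$
and $-\mu_m^2$, respectively. We have $\mu_m\le\min(2\pi|m|,2N)$, and
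$d_m\to2\pi im$ as $N\to\infty$. Integrating $e_m$ over a cell gives the
identity
\begin{equation}\label{key}
2\pi|m|\,|P_Ne_m(x)|=\mu_m\qquad\text{for all }x.
\end{equation}
Hence $2\pi|m||\hat f_m|\le\mu_m\|f\|_1$ for $f\in\HN$. If
$g:[0,T]\to\HN$ is bounded and measurable and
$V(t)=\int_0^te^{(t-s)\Delta_N}\nabla_N^+g(s)\,ds$, then $\hat V_0=0$,
and for $m\ne0$
\begin{equation}\label{duhamel}
|\hat V_m(t)|\le\int_0^t\mu_m^2e^{-\mu_m^2(t-s)}\,
\frac{\|g(s)\|_1}{2\pi|m|}\,ds
\le\frac{\sup_{s\le T}\|g(s)\|_1}{1+|m|}.
\end{equation}
We also note that
\begin{equation}\label{flux}
\|G_N(f)\|_1\le\|f\|_2^2\le N\|f\|_1^2\qquad\text{for }f\in\HN .
\end{equation}

Let $\rho^N(t)=\|X^N(t)\|_1$ be the total mass. For a bounded real
function $\varphi$, the process $L=\ip{Z^N}{\varphi}$ is a locally square
integrable martingale. Its predictable quadratic variation is
$\int_0^t\Gamma^N_\varphi\,ds$, where $\Gamma^N_\varphi$ is the sum of
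rate times squared increment over all transitions. With
$\phi=P_N\varphi$, this is
\begin{equation}\label{Gamma}
\Gamma^N_\varphi=\gamma\ip{X^N}{\phi^2}+\frac1{Nl}\Big(
\ip{X^N}{(\nabla_N^+\phi)^2}
+\ip{X^N+\tfrac1NG_N(X^N)}{(\nabla_N^-\phi)^2}\Big).
\end{equation}
Write $\delta L$ for a jump of $L$. By (\ref{flux}),
$|\nabla_N^\pm\phi|\le2N\|\phi\|_\infty$ and $l\ge qN$,
\begin{equation}\label{bounds}
\Gamma^N_\varphi\le c\,\big(1+(\rho^N)^2\big)\|P_N\varphi\|_\infty^2,
\qquad|\delta L|\le\frac{2\|P_N\varphi\|_\infty}{Nl},
\end{equation}
with $c$ independent of $\varphi$.

Suppose that $dy=-\lambda y\,dt+dL$, that $|\delta L|\le\varepsilon$, and
that $\Phi\in C^2(\R)$. By the formulas of It\^o and Taylor, $\Phi(y)$ is
a local martingale plus the time integral of a drift which is at most
\begin{equation}\label{ito}
-\lambda y\,\Phi'(y)
+\tfrac12\Gamma^N_\varphi\max_{|h|\le\varepsilon}\Phi''(y+h).
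\end{equation}

\begin{Lemma}\label{moments}
For bounded real $\varphi$ and $L=\ip{Z^N}{\varphi}$, the processes $L$
and $L^2-\int_0^t\Gamma^N_\varphi\,ds$ are martingales, and
\[
\sup_N\Big(E\sup_{t\le T}\rho^N(t)^4+\sup_{t\le T}E\,L(t)^4\Big)<\infty .
\]
\end{Lemma}

\begin{proof}
By (\ref{strong}), $\rho^N=\rho^N(0)+\ip{Z^N}{1}$. Apply (\ref{ito}) with
$\Phi(y)=y^4$ and $\lambda=0$ to $\rho^N$ and to $L$. By (\ref{bounds}),
the drift of $U=1+(\rho^N)^4+L^4$ is at most
\[
c\big(1+(\rho^N)^2\big)\big(1+(\rho^N)^2+L^2\big)\le cU .
\]
Thus $e^{-ct}U(t)$ is a positive supermartingale, and $EU(t)\le c$. It
follows that $E\int_0^T\Gamma^N_\varphi\,ds<\infty$, which gives the
martingale assertions. In particular $\rho^N$ is a martingale, and
Doob's inequality completes the proof.
\end{proof}

\begin{Lemma}\label{xi}
The random variables
\[
\xi_N=\sup_{m\in\Z}\,\sup_{t\le T}\,
\frac{|\hat Z^N_m(t)|+|m|\,|\hat Y^N_m(t)|}{w_m}
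\]
are almost surely finite and form a tight sequence.
\end{Lemma}

\begin{proof}
Up to sign, the real and imaginary parts of $\hat Z^N_m$ and of
$2\pi m\hat Y^N_m$ have the form
$y(t)=\int_0^te^{-\lambda(t-s)}d\ip{Z^N(s)}{\varphi}$. For the former,
$\lambda=0$ and $\varphi$ is the real or imaginary part of $e_m$. For the
latter, $\lambda=\mu_m^2$ and $\varphi$ is the real or imaginary part of
$2\pi me_m$. In all four cases, (\ref{key}) gives
$\|P_N\varphi\|_\infty^2\le1+\lambda$ and $\|P_N\varphi\|_\infty\le2N$.

By (\ref{bounds}), the jumps of $y$ are therefore at most $4/q$, and
$\Gamma^N_\varphi\le c(1+a^2)(1+\lambda)$ as long as $\rho^N\le a$.
Apply Lemma \ref{cosh} with $r=Rw_m$, use $\lambda\le4\pi^2m^2$, and sum
over $m$:
\[
P(\xi_N>4R)\le P\Big(\sup_{t\le T}\rho^N(t)>a\Big)
+c(a)\sum_{m\in\Z}\frac{1+m^2}{(2+|m|)^R}.
\]
By Lemma \ref{moments}, the first term is small for large $a$, uniformly
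in $N$. For fixed $a$, the second tends to $0$ as $R\to\infty$.
\end{proof}

Since $\hat Y^N_0=\hat Z^N_0$, we have for all $m$ and $t\le T$
\begin{equation}\label{majYZ}
|\hat Z^N_m(t)|\le\xi_Nw_m,\qquad
|\hat Y^N_m(t)|\le2\xi_N\frac{w_m}{1+|m|}.
\end{equation}
The sequences $w_m$ and $w_m/(1+|m|)$ are the Fourier coefficients of
elements of $H^{\alpha_2}$ and $H^{\alpha_1}$, respectively, for all
$\alpha_2<-\frac12$ and $\alpha_1<\frac12$. The next lemma transfers the
second bound to $X^N$.

\begin{Lemma}\label{energy}
There is an increasing function $C:[0,\infty)\to[0,\infty)$, independent
of $N$, such that for all $m$ and $t\le T$
\begin{equation}\label{majX}
\|X^N(t)\|_2^2\le C(\xi_N),\qquad
|\hat X^N_m(t)|\le e^{-\mu_m^2t}|\hat X^N_m(0)|
+C(\xi_N)\frac{w_m}{1+|m|}.
\end{equation}
\end{Lemma}

\begin{proof}
We omit the index $N$ and put
\[
u=X-Y,\qquad D=\nabla^-u,\qquad v=|Y|+|SY|,\qquad
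K=\sup_{t\le T}\|v(t)\|_4 .
\]
By (\ref{majYZ}) and the Sobolev embedding $H^{1/3}\subset L^4$, we have
$K\le c\,\xi_N$. By (\ref{mildN}), $u$ is absolutely continuous and
$\partial_tu=\Delta_Nu+\nabla^+G(X)$. The function
$F(u)D=\frac13\nabla^-(u^3)$ has integral zero, so summation by parts
gives
\[
\tfrac12\tfrac{d}{dt}\|u\|_2^2+\|D\|_2^2=\ip{F(u)-G(X)}{D}.
\]

We bound the integrand pointwise. Expanding the quadratic form $F$ gives
\[
|F(u)-F(X)|\le v\|u\|_\infty+\tfrac13v^2 .
\]
The remaining term $(F(X)-G(X))D=\frac13(SX)^21_{\{X=0\}}D$ can be
positive only where $X=0$ and $u>Su$. At such a point
$0\le SX<SY-Y\le v$, so this term is at most $\frac13v^2|D|$. Therefore
\[
\ip{F(u)-G(X)}{D}\le\big(K\|u\|_\infty+K^2\big)\|D\|_2 .
\]
The maximum of $u^2$ is at most its mean plus its total variation, so
$\|u\|_\infty^2\le\|u\|_2^2+2\|u\|_2\|D\|_2$. Two applications of Young's
inequality now give
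\[
\tfrac d{dt}\|u\|_2^2\le-\|D\|_2^2+2K^2\|u\|_\infty^2+2K^4
\le(2K^2+4K^4)\|u\|_2^2+2K^4 .
\]
Gronwall's lemma and $\|X\|_2\le\|u\|_2+K$ prove the first assertion.
The second follows, after enlarging $C$, from (\ref{mildN}),
(\ref{duhamel}), (\ref{flux}) and (\ref{majYZ}).
\end{proof}

We now use Aldous' criterion \cite{Aldous}. It states that a sequence of
real processes $U^N$ is tight in $D(0,T,\R)$ if its initial values and
its largest jumps are tight, and if
\[
U^N((\tau_N+\theta_N)\wedge T)-U^N(\tau_N)\to0\quad\text{in probability}
\]
for all stopping times $\tau_N\le T$ and all constants
$\theta_N\downarrow0$.

\begin{Lemma}\label{skorohod}
Every sequence of values of $N$ tending to infinity has a subsequence
along which copies of the $X^N$ can be realized on one probability space
so that, almost surely, $\sup_N\xi_N<\infty$ and each $\hat X^N_m$
converges uniformly on $[0,T]$ to a continuous function.
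\end{Lemma}

\begin{proof}
Let $\varphi$ be the real or imaginary part of $e_m$, and let
$U^N=\ip{X^N}{\varphi}$. Its initial values converge, and its jumps are
at most $2/(Nl)$. Consider its increment between $\tau_N$ and
$(\tau_N+\theta_N)\wedge T$. By (\ref{flux}) and (\ref{majX}), the
integral in (\ref{strong}) contributes at most
$c(m)(1+C(\xi_N))\theta_N$. By (\ref{bounds}) and Lemma \ref{moments},
the martingale contributes a term with second moment at most
$c\,\theta_N$. Hence Aldous' criterion applies.

Consequently $\xi_N$ and the countably many processes $U^N$ are jointly
tight in the Polish space $\R\times D(0,T,\R)^{\N}$. The theorems of
Prokhorov and Skorohod \cite{Bil} provide almost surely convergent copies
along a subsequence. The limiting paths are continuous because the jumps
tend to zero, so their convergence is uniform.

An element of $\HN$ is a linear function of finitely many of its Fourier
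coefficients. Thus the copied coefficients are those of a copy of $X^N$.
Finally, $Z^N$, $Y^N$ and $\xi_N$ are measurable functions of the path of
$X^N$. Applying these functions to the copy gives the copy of $\xi_N$ and
a triple with the law of $(X^N,Y^N,Z^N)$.
\end{proof}

From here on we work with these copies, along the subsequence, and omit
their tildes. All the pathwise identities and bounds above hold for them
almost surely.

\begin{Lemma}\label{limit}
There are processes $\psi\ge0$, $\tilde Y$ and $M$ satisfying (i) and
(ii) of Theorem \ref{main}.
\end{Lemma}

\begin{proof}
We fix a sample point outside a null set, so the argument is
deterministic. All limits are uniform in $t\le T$.

By Lemma \ref{skorohod}, (\ref{majX}) and Lemma \ref{dominated}, $X^N$
converges in $H^\alpha$ to some $\psi\in C(0,T,H^\alpha)$, with
$\psi\ge0$ and $\psi(0)=\psi_0$. The set $\psi([0,T])$ is compact in
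$L^2$, so translation is uniformly continuous on it. Hence
\begin{equation}\label{shift}
\|X^N-SX^N\|_2\le2\|X^N-\psi\|_2+\|\psi-S\psi\|_2\to0 .
\end{equation}
For $f\ge0$ we have $|G_N(f)-f^2|\le(f+Sf)|f-Sf|$. It follows that
$G_N(X^N)\to\psi^2$ in $L^1$.

Now (\ref{strong}) shows that $\hat Z^N_m$ converges to the continuous
function
\[
\hat M_m(t)=\hat\psi_m(t)-\hat\psi_m(0)
-\int_0^t\big(-4\pi^2m^2\hat\psi_m+2\pi im\,\widehat{(\psi^2)}_m\big)\,ds .
\]
Likewise, (\ref{mildN}) shows that $\hat Y^N_m$ converges to the
continuous function
\[
\hat\psi_m(t)-e^{-4\pi^2m^2t}\hat\psi_m(0)
-\int_0^te^{-4\pi^2m^2(t-s)}\,2\pi im\,\widehat{(\psi^2)}_m(s)\,ds .
\]
By (\ref{majYZ}) and Lemma \ref{dominated}, $Z^N$ converges in every
$H^{\alpha_2}$ and $Y^N$ converges in every $H^{\alpha_1}$. Their limits
$M$ and $\tilde Y$ are continuous and have the coefficients just
displayed. This proves (i).

The two displays are (\ref{weak}) and (\ref{mild}), written
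coefficientwise. Since $\psi^2\in C(0,T,L^1)$ and $L^1\subset H^{-1}$,
the first holds as an identity in $H^{-2}$, and it may be tested with
any $\varphi\in H^2$. The integral in (\ref{mild}) converges in $L^2$
because $\|e^{t\Delta}\nabla f\|_2\le ct^{-3/4}\|f\|_1$. It is continuous
in $t$ because the other three terms are.
\end{proof}

\begin{Lemma}\label{mart}
Assertion (iii) of Theorem \ref{main} holds. For $\varphi\in H^2$, the
process $L=\ip M\varphi$ is a continuous square integrable martingale
with quadratic variation
$A(t)=\gamma\int_0^t\ip{\psi}{\varphi^2}\,ds$.
\end{Lemma}

\begin{proof}
Put $L^N=\ip{Z^N}{\varphi}$ and $A^N(t)=\int_0^t\Gamma^N_\varphi\,ds$.
Since $|\nabla_N^\pm P_N\varphi|\le\|\varphi'\|_\infty$, the second term
in (\ref{Gamma}) is at most
$\|\varphi'\|_\infty^2(2\rho^N+(\rho^N)^2)/(Nl)$. By Lemma \ref{limit},
$L^N\to L$ and $A^N\to A$ almost surely.

Let $U^N$ be either $L^N$ or $(L^N)^2-A^N$. By Lemma \ref{moments} and
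(\ref{bounds}), $U^N$ is a martingale whose second moments are bounded
uniformly in $N$. For $s_1,\dots,s_j\le s\le t$ and a bounded continuous
function $\Psi$ on $(L^2)^j$, uniform integrability lets us pass to the
limit in
\[
E\big[(U^N(t)-U^N(s))\,\Psi(X^N(s_1),\dots,X^N(s_j))\big]=0 .
\]
By (\ref{weak}), $L$ is adapted to the filtration of $\psi$. Thus $L$ and
$L^2-A$ are martingales for this filtration.

Taking sines and cosines for $\varphi$ gives
$E|\hat M_m(t)|^2=\gamma E\int_0^t\|\psi\|_1\,ds\le c$ for all $m$. So
$M$ is a square integrable martingale in $H^{\alpha_2}$. Finally, we let
$N\to\infty$ in
$\hat Y^N_m(t)=\hat Z^N_m(t)
-\mu_m^2\int_0^te^{-\mu_m^2(t-s)}\hat Z^N_m(s)\,ds$
and integrate by parts. The $m$-th coefficient of $\tilde Y(t)$ is then
$\int_0^te^{-4\pi^2m^2(t-s)}d\hat M_m(s)$, as required.
\end{proof}

\begin{Lemma}\label{noise}
On an extension of the probability space there is a space-time white
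noise $W$ satisfying (iv) of Theorem \ref{main}.
\end{Lemma}

\begin{proof}
Let $\sigma(s,x)$ be a predictable version of $\sqrt{\gamma\psi(s,x)}$,
which exists since $\psi$ is adapted and continuous in $L^2$. By Lemma
\ref{mart}, the map $\varphi\mapsto\ip M\varphi$ is an isometry into the
continuous square integrable martingales, for the $L^2$ norm of the
finite measure $(E\int_0^T\sigma^2ds)\,dx$. Trigonometric polynomials are
dense for this norm. The map therefore extends to bounded Borel
functions, with the same formula for the quadratic variation. So $M$ is
an orthogonal martingale measure with covariance measure
$\sigma^2\,ds\,dx$, in the sense of \cite[Chapter 2]{Walsh}.

Adjoin an independent space-time white noise $W'$, and set
\[
W_t(\varphi)=\int_0^t\!\int_0^1\varphi\,\sigma^{-1}1_{\{\sigma>0\}}\,dM
+\int_0^t\!\int_0^1\varphi\,1_{\{\sigma=0\}}\,dW' .
\]
This is a continuous martingale, linear in $\varphi\in L^2$, with
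quadratic variation $t\|\varphi\|_2^2$. By L\'evy's characterization of
Brownian motion, $W$ is a space-time white noise. Moreover
\[
\int_0^t\!\int_0^1\sigma\varphi\,dW
=\int_0^t\!\int_0^1\varphi\,1_{\{\sigma>0\}}\,dM=\ip{M(t)}{\varphi},
\]
since the integral of $\varphi1_{\{\sigma=0\}}$ against $M$ has zero
quadratic variation.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Auxiliary Results}\label{aux}

\begin{Lemma}\label{cosh}
Let $L=\ip{Z^N}{\varphi}$ have jumps bounded by $\varepsilon$. Let
$\lambda\ge0$ and $y(t)=\int_0^te^{-\lambda(t-s)}dL(s)$. For all
$K,r>0$,
\[
P\Big(\sup_{t\le T}|y(t)|>r,\ \
\sup_{t\le T}\Gamma^N_\varphi(t)\le K(1+\lambda)\Big)
\le c(K,\varepsilon,T)\,(1+\lambda)\,e^{-r}.
\]
\end{Lemma}

\begin{proof}
Put $B=\frac12Ke^{\varepsilon}$ and
$b=\sup_{z\in\R}(B\cosh z-z\sinh z)$, so that $0<b<\infty$. Let $\tau$ be
the first time at which $|y|>r$ or $\Gamma^N_\varphi>K(1+\lambda)$. We use
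(\ref{ito}) and $\cosh(y+h)\le e^{|h|}\cosh y$. Before $\tau$, the drift
of $\cosh y$ is at most
\[
-\lambda y\sinh y+B(1+\lambda)\cosh y\le B\cosh y+b\lambda .
\]
Hence $e^{-Bt}\cosh y(t)-b\lambda t$, stopped at $\tau\wedge T$, is a
local supermartingale that is bounded below. It is therefore a
supermartingale, and
\[
E\cosh y(\tau\wedge T)\le e^{BT}(1+b\lambda T).
\]
On the event in question $|y(\tau\wedge T)|\ge r$, so Markov's inequality
gives the claim.
\end{proof}

\begin{Lemma}\label{dominated}
Let $s\in\R$ and $f^N:[0,T]\to H^s$. Suppose that each $\hat f^N_m$
converges uniformly to a continuous function, and that
\[
\sup_{t\le T}|\hat f^N_m(t)|\le|\hat g^N_m|+|\hat h_m|,
\]
where $h\in H^s$ and $(g^N)$ converges in $H^s$. Then $f^N$ converges in
$H^s$, uniformly on $[0,T]$, to an element of $C(0,T,H^s)$.
\end{Lemma}

\begin{proof}
The tails $\sum_{|m|>j}(1+4\pi^2m^2)^s|\hat f^N_m(t)|^2$ tend to zero as
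$j\to\infty$, uniformly in $N$ and $t$. By Fatou's lemma, so do the
tails of the limiting series. For each $j$, the part with $|m|\le j$
converges uniformly to a continuous limit.
\end{proof}

The last lemma is not used in the proof of Theorem \ref{main}. It serves
only to cover the convention of \cite{GD} at empty cells.

\begin{Lemma}\label{empty}
Define $\check Z^N$ and $\check Y^N$ by (\ref{strong}) and (\ref{mildN})
with $F_N$ in place of $G_N$. For the copies of Lemma \ref{skorohod},
almost surely, for all $\alpha_1<\frac12$ and $\alpha_2<-\frac12$,
\[
\sup_{t\le T}\Big(\|Y^N(t)-\check Y^N(t)\|_{H^{\alpha_1}}
+\|Z^N(t)-\check Z^N(t)\|_{H^{\alpha_2}}\Big)\longrightarrow0 .
\]
\end{Lemma}

\begin{proof}
Fix a sample point; constants may now depend on it. The function
$g=F_N(X^N)-G_N(X^N)$ satisfies $0\le g\le(X^N-SX^N)^2$, and
\[
(Y^N-\check Y^N)(t)=\int_0^te^{(t-s)\Delta_N}\nabla_N^+g\,ds,\qquad
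(Z^N-\check Z^N)(t)=\int_0^t\nabla_N^+g\,ds .
\]
By (\ref{shift}), $\sup_t\|g\|_1\to0$. So (\ref{duhamel}) settles the
first difference.

For the second, choose $\varepsilon\in(0,1)$ with
$\alpha_2+\varepsilon<-\frac12$. From $\mu_m\le\min(2\pi|m|,2N)$ we get
$\mu_m^2\le cN^{1+\varepsilon/2}|m|^{1-\varepsilon/2}$ and
$\mu_m\le cN^{1-\varepsilon}|m|^{\varepsilon}$. Parseval's identity and
(\ref{majX}) give
\[
\int_0^T\|g\|_1\,dt\le\sum_m\frac{\mu_m^2}{N^2}\int_0^T|\hat X^N_m|^2\,dt
\le\frac{\|X^N(0)\|_2^2}{N^2}
+\frac c{N^2}\sum_m\frac{\mu_m^2w_m^2}{(1+|m|)^2}
\le cN^{-1+\varepsilon/2}.
\]
The $m$-th coefficient of $Z^N-\check Z^N$ is thus bounded by
$cN^{-\varepsilon/2}|m|^{\varepsilon}$, and its $H^{\alpha_2}$ norm by
$cN^{-\varepsilon/2}$.
\end{proof}

\end{document}
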